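# The Distribution of Wieferich Quotients on Semiabelian Varieties over Function Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katz conjectured that the Wieferich quotients of a sufficiently general point on a semiabelian variety over $\mathbb Q$ are equidistributed in a real torus. We solve the corresponding problem over $\mathbb F_q(t)$ for every semiabelian variety $G$ and every point, provided that the characteristic $p$ is odd and $q\ge p^{256(\dim G+2)^2}$. The literal analog of the conjecture is usually false. The correct law is an average of Haar measures on explicit subgroups, one for each Frobenius class in the field of $p$-division points. For elliptic curves it follows that the non-zero Wieferich quotients are equidistributed. The proof combines a formula for the quotient with a vanishing theorem for wildly ramified sheaves on configuration spaces.

## 1. Introduction

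For an integer $a\ge2$ and a varying prime $\ell$, the fractions $(a^{\ell-1}-1)/\ell^2$ are expected to be equidistributed modulo $1$. Katz [Ka3] extended this to a conjecture about points generating a Zariski-dense subgroup of a semiabelian variety. We study the problem with $\mathbb Z$ replaced by a polynomial ring over a fixed finite field.

Let $A=\mathbb F_q[t]$, $K=\mathbb F_q(t)$ and $K_\infty=\mathbb F_q((1/t))$, of characteristic $p$. A *prime* is a monic irreducible $\pi\in A$. Let $G$ be a semiabelian variety of dimension $g\ge1$ over $K$, let $P\in G(K)$, and let $\Lambda\subset\operatorname{Lie}G$ be an $A$-lattice. Over a suitable $U=\operatorname{Spec}A[1/\Delta]$, the group $G$ spreads out to an extension $\mathcal G$ of an abelian scheme by a torus, with $P\in\mathcal G(U)$ and $\operatorname{Lie}\mathcal G=\Lambda[1/\Delta]$. For $\pi\nmid\Delta$ put $N_\pi=\#\mathcal G(A/\pi)$. Then
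$$N_\pi P\in\ker\bigl(\mathcal G(A/\pi^2)\to\mathcal G(A/\pi)\bigr)=\pi\Lambda/\pi^2\Lambda .$$
Dividing by $\pi^2$ gives the *Wieferich quotient*
$$W_\pi\in\pi^{-1}\Lambda/\Lambda\ \subset\ \mathbb T:=(\Lambda\otimes_AK_\infty)/\Lambda .$$
The group $\mathbb T$ is compact. Katz's conjecture becomes the following question.

**Problem 1.1.** *How are the $W_\pi$ distributed in $\mathbb T$ as $\deg\pi\to\infty$? Are they equidistributed when $\mathbb ZP$ is Zariski-dense in $G$?*

Split tori already show that there are obstructions with no counterpart over $\mathbb Z$.

**Proposition 1.2.** *Let $G=\mathbb G_m^g$, $\Lambda=A^g$ and $P=(a_1,\dots,a_g)$. Then $W_\pi=(x_1,\dots,x_g)/\pi$ with $x_i\equiv-a_i'/(a_i\pi')\bmod\pi$. If $g\ge2$, all $W_\pi$ lie in a proper closed subgroup of $\mathbb T$.*

Here and below the quotients are understood with the sign fixed by $N_\pi$: for $\mathbb G_m^g$ one has $N_\pi=(q^{\deg\pi}-1)^g$, so the displayed vector is to be multiplied by $(-1)^{g-1}$.

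*Proof.* Put $n=\deg\pi$. Differentiating $a_i^{q^n-1}\equiv1+\pi x_i\bmod\pi^2$ gives the formula for $x_i$, and the remaining factor $(q^n-1)^{g-1}$ acts as $(-1)^{g-1}$. If $g\ge2$, there is a non-zero $h\in A^g$ with $\sum h_ia_i'/a_i=0$. The homomorphism $\mathbb T\to K_\infty/A$ given by $h$ kills every $W_\pi$. $\square$

In Section 2 we attach to $(G,P)$ a finite Galois extension $L/K$ with group $\Gamma$. Up to a quadratic extension, it is the separable part of the field generated by the $p$-division points of $P$. To each $\sigma\in\Gamma$ we attach an explicit vector $\xi_\sigma\in\operatorname{Lie}G\otimes_K\overline K$.

Let $V_\sigma\subset\operatorname{Lie}G$ be the smallest $K$-subspace with $\xi_\sigma\in V_\sigma\otimes\overline K$. Let $\mathbb T_\sigma\subset\mathbb T$ be the image of $V_\sigma\otimes K_\infty$, and let $\mu_\sigma$ be its Haar probability measure. These depend only on the conjugacy class of $\sigma$. Write $\Pi_n(\sigma)$ for the set of primes of degree $n$ with this Frobenius class.

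**Theorem 1.3.** *Let $q$ be arbitrary. For all but finitely many primes $\pi$ with Frobenius class $\sigma$, we have $W_\pi\in\mathbb T_\sigma$, and $W_\pi=0$ if and only if $V_\sigma=0$.*

Our main result says that there is no further constraint. Let $\Gamma_n\subset\Gamma$ be the coset of elements acting as the $q^n$-th power on the constant field of $L$, and let $d$ be the degree of that field over $\mathbb F_q$.

**Theorem 1.4.** *Assume that $p$ is odd and $q\ge p^{256(g+2)^2}$. For every $\sigma\in\Gamma$ and every continuous character $\theta$ of $\mathbb T$ which is non-trivial on $\mathbb T_\sigma$,*
$$\sum_{\pi\in\Pi_n(\sigma)}\theta(W_\pi)=O\bigl((q/p)^n\bigr).$$
*Consequently, as $n\to\infty$ in a fixed class modulo $d$, the distribution of the $W_\pi$ with $\deg\pi=n$ converges weakly to*
$$\frac1{\#\Gamma_n}\sum_{\sigma\in\Gamma_n}\mu_\sigma .$$

The next three corollaries keep these hypotheses on $p$ and $q$. Equidistribution refers to averages over the primes of degree at most $n$.

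**Corollary 1.5.** *The $W_\pi$ are equidistributed in $\mathbb T$ if and only if $G(\overline K)[p]=0$ and $V_1=\operatorname{Lie}G$. If $G(\overline K)[p]\neq0$, then a positive proportion of the $W_\pi$ vanish.*

Thus the literal analog of Katz's conjecture fails for every ordinary abelian variety. It can often be repaired by discarding the zeros. The next statement uses the map $v$ of Definition 2.1.

**Corollary 1.6.** *Suppose that infinitely many $W_\pi$ are non-zero. Then the non-zero $W_\pi$ are equidistributed in $\mathbb T$ in each of the following cases:*

*(a) $g=1$;*

*(b) the Galois module $G(\overline K)[p]$ is irreducible, its image under $v$ spans $\operatorname{Lie}G\otimes\overline K$, and $P\notin pG(K^{\rm perf})$.*

**Corollary 1.7.** *Let $G$ be an elliptic curve with $j(G)\notin K^p$, and let $P\notin pG(K^{\rm perf})$. Along the degrees $n$ with $d\nmid n$, the limit distribution is the Haar measure $\mu_{\mathbb T}$. Along those with $d\mid n$ it is*
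$$\frac1{\#\Gamma_0}\,\delta_0+\Bigl(1-\frac1{\#\Gamma_0}\Bigr)\mu_{\mathbb T}.$$

Theorem 1.4 is false for $p=2$; see Remark 3.4. The lower bound on $q$ comes from our method. It is met after a constant field extension of degree depending only on $g$. We do not prove the limit law for smaller $q$, and we prove nothing over number fields.

**1.8. The method.** We first show that $\theta(W_\pi)$ is an additive character evaluated at $w(y)/\pi'(\alpha)^2$. Here $\alpha$ is a root of $\pi$, and $w$ is a function on a cover of $U$, evaluated at a point $y$ above $\alpha$. Because of the factor $\pi'(\alpha)$, the Chebotarëv theorem does not apply to such sums.

We work instead on the space of all polynomials of degree $n$. There the Artin–Schreier sheaf of the phase is ramified wherever two roots collide. Each cluster of colliding roots pushes the local cohomology up by one degree. A Lefschetz argument lets us compute on a linear family all of whose members have about $n/8$ clusters. This saves a factor $q^{n/16}$. The Betti numbers cost only $p^{O(g^2n)}$, because the cover can be described by $O(g^2\log p)$ quadratic equations.

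**1.9. Relation to earlier work.** The definition of $W_\pi$ and the equidistribution problem are due to Katz [Ka3]. Wieferich primes on elliptic curves were studied by Silverman [Si] and Voloch [Vo2]. The link between Fermat quotients and derivatives in Proposition 1.2 is known; see Thakur [Th], and see [CGL] for Drinfeld modules. The map $v$ is a form of the logarithmic derivative used in $p$-descent [Vo1], and multiplication by $p$ on jets is used in [BV]. We know of no earlier determination of the distribution for a group with non-trivial abelian part.

Sawin and Shusterman [SS1, SS2] obtain cancellation in short sums of trace functions for fixed large $q$, by proving vanishing of cohomology and bounding Betti numbers. We follow this general plan. Our treatment of the von Mangoldt function and our use of Katz's Betti bounds follow Sawin [Sa]. Vanishing in a linear range on configuration spaces is also the basis of Ma's work on character sums and Patterson's conjecture [Ma]. Our sheaves are wildly ramified, so we argue directly in characteristic $p$.

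**1.10. Plan of the article.** Section 2 proves the formula for $W_\pi$ and Theorem 1.3. Section 3 states an estimate for exponential sums over Frobenius classes and deduces Theorem 1.4 and its corollaries. Section 4 proves the vanishing theorem. Section 5 bounds the Betti numbers and proves the estimate.

**Notation 1.11.** Fix a non-trivial character $\psi$ of $\mathbb F_p$. The symbol $\operatorname{Tr}$ denotes the trace to $\mathbb F_p$. Put $\psi_\infty(\sum a_it^i)=\psi(\operatorname{Tr}a_{-1})$. The continuous characters of $\mathbb T$ are the maps $\psi_\infty\circ\omega$ with $\omega\in\Lambda^\vee=\operatorname{Hom}_A(\Lambda,A)$. Such a character is trivial on $\mathbb T_\sigma$ exactly when $\omega(\xi_\sigma)=0$. If $\alpha$ is a root of a prime $\pi$ and $x\in A$, the residue theorem gives
$$\psi_\infty(x/\pi)=\psi\bigl(\operatorname{Tr}(x(\alpha)/\pi'(\alpha))\bigr).\tag{1.1}$$
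We fix a prime number $\ell\ne p$ and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. The Artin–Schreier sheaf of a function $\Phi$ is $\mathcal L_\psi(\Phi)$. Cohomology of varieties is taken over the algebraic closure. Implied constants may depend on everything except $n$.

## 2. Wieferich Quotients and Frobenius Classes

In this section $p$ and $q$ are arbitrary.

### 2.1. The Module of $p$-Division Points

For an $A[1/\Delta]$-algebra $R$, we make the dual numbers $R[\varepsilon]$ into an $A[1/\Delta]$-algebra by $a\mapsto a+a'\varepsilon$. Since $\mathcal G$ is smooth, there is an exact sequence
$$0\to\Lambda\otimes_AR\to\mathcal G(R[\varepsilon])\to\mathcal G(R)\to0 .$$
Let $P_\varepsilon$ be the image of $P$ in $\mathcal G(R[\varepsilon])$.

**Definition 2.1.** Put
$$\mathcal E(R)=\{(Q,c)\in\mathcal G(R)\times\mathbb Z: pQ=cP\}\big/\mathbb Z\cdot(P,p).$$
Define $\lambda\colon\mathcal E(R)\to\mathbb F_p$ by $\lambda(Q,c)=c\bmod p$. Define $v\colon\mathcal E(R)\to\Lambda\otimes R$ by
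$$v(Q,c)=cP_\varepsilon-p\widetilde Q,$$
where $\widetilde Q\in\mathcal G(R[\varepsilon])$ is any lift of $Q$.

The choice of lift is irrelevant because $p$ kills $\Lambda\otimes R$. The map $v$ is additive and functorial in $R$. The group $\mathcal E(R)$ is killed by $p$, and $\ker\lambda=\mathcal G(R)[p]$.

Write $\mathcal E=\mathcal E(\overline K)$ and $\mathcal E_0=G(\overline K)[p]$. Then
$$0\to\mathcal E_0\to\mathcal E\xrightarrow{\lambda}\mathbb F_p\to0$$
is an exact sequence of modules for $\operatorname{Aut}(\overline K/K)=\operatorname{Gal}(K^{\rm sep}/K)$, and $v$ is equivariant.

Let $X^*$ be the character lattice of the toric part of $G$. We define $L\subset K^{\rm sep}$ to be the splitting field of $\mathcal E$ and of $\det X^*$. Since $\dim\mathcal E_0\le g-\operatorname{rk}X^*$, the field $L$ is the splitting field of an $\mathbb F_p$-representation of dimension at most $g+1$ which has $\mathcal E$ as a direct summand.

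**Lemma 2.2.** *Let $\nu=p^{2g}$ and $\omega\in\Lambda^\vee$. Then $e\mapsto\omega(v(e))^\nu$ is a $\Gamma$-equivariant $\mathbb F_p$-linear map $\mathcal E\to L$.*

*Proof.* If $pQ=cP$, then $[K(Q):K]\le\deg[p]\le p^{2g}$, so $K(Q)^\nu\subset K^{\rm sep}$. Moreover $v(Q,c)\in\Lambda\otimes K(Q)$. The map therefore takes values in $K^{\rm sep}$. By equivariance these values lie in $L$. $\square$

**Definition 2.3.** For $\sigma\in\Gamma$ let $c_\sigma(X)=\det(X-\sigma\mid\mathcal E_0)\in\mathbb F_p[X]$ and $\eta(\sigma)=\det(-\sigma\mid X^*)\in\{\pm1\}$. Choose $e\in\mathcal E$ with $\lambda(e)=1$ and put
$$e_\sigma=\eta(\sigma)\,c_\sigma(\sigma)\,e,\qquad\xi_\sigma=v(e_\sigma).$$

By the Cayley–Hamilton theorem $c_\sigma(\sigma)$ kills $\mathcal E_0$. Hence $e_\sigma$ is independent of $e$ and is fixed by $\sigma$. Also $e_{\tau\sigma\tau^{-1}}=\tau e_\sigma$.

### 2.2. Reduction Modulo $\pi^2$

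Let $Y$ be the normalization of $U$ in $L$. The points $Q$ with $pQ\in\mathbb ZP$ generate a finite purely inseparable extension of $L$. Let $R$ be the integral closure of $A[1/\Delta]$ in this extension. Then $\mathcal E=\mathcal E(R)$, and $\operatorname{Spec}R$ has the same $\overline{\mathbb F}_q$-points as $Y$.

We enlarge $\Delta$ so that $Y\to U$ is étale and so that specialization $\mathcal E\to\mathcal E(\overline{\mathbb F}_q)$ is bijective at every $y\in Y(\overline{\mathbb F}_q)$. This is possible by spreading out the finite schemes $[p]^{-1}(cP)$ for $0\le c<p$.

Viewing points as ring homomorphisms, put
$$Y_n(\sigma)=\{y\in Y(\overline{\mathbb F}_q): t(y)\text{ has degree }n\text{ over }\mathbb F_q,\ \ y\circ\sigma=y^{q^n}\}.$$
Let $\pi_y$ be the minimal polynomial of $t(y)$. Each $\pi\in\Pi_n(\sigma)$ prime to $\Delta$ equals $\pi_y$ for exactly $n\cdot\#Z_\Gamma(\sigma)$ points $y\in Y_n(\sigma)$.

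**Proposition 2.4.** *Let $y\in Y_n(\sigma)$, $\alpha=t(y)$ and $\pi=\pi_y$. Write $W_\pi=x/\pi$ with $x\in\Lambda/\pi\Lambda$. Then $x(\alpha)=\xi_\sigma(y)/\pi'(\alpha)$. In particular, for $\omega\in\Lambda^\vee$, $\nu=p^{2g}$ and $w=\omega(\xi_\sigma)^\nu$,*
$$\psi_\infty(\omega(W_\pi))=\psi\Bigl(\operatorname{Tr}\frac{w(y)}{\pi'(\alpha)^{2\nu}}\Bigr).\tag{2.1}$$

*Proof.* Let $\varphi$ be the $q^n$-Frobenius on the torsion group $\mathcal G(\overline{\mathbb F}_q)$ at $y$. Under specialization, $\sigma$ corresponds to $\varphi$. The $p$-primary part of this group is isomorphic to $(\mathbb Q_p/\mathbb Z_p)^r$, where $r=\dim\mathcal E_0$. Let $\tilde c\in\mathbb Z_p[X]$ be the characteristic polynomial of $\varphi$ on it. It reduces to $c_\sigma$ modulo $p$.

**Step 1.** We claim that $N_\pi=u\,\tilde c(1)$ with $u\in\mathbb Z_p^\times$ and $u\equiv\eta(\sigma)\bmod p$.

By Lang's theorem, $N_\pi$ is the product of the numbers of rational points on the toric and abelian parts. The first number is $\det(q^n-\mathrm{Frob}\mid X^*)\equiv\eta(\sigma)\bmod p$. The second is $\prod(1-\beta)$, taken over the Frobenius eigenvalues $\beta$ of the abelian part. The eigenvalues which are $p$-adic units are the roots of $\tilde c$, since the torus has no $p$-torsion points. The others contribute a factor in $1+p\mathbb Z_p$.

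**Step 2.** We claim that $e_\sigma$ specializes to $(0,N_\pi)$.

Choose $Q\in\mathcal G(\overline{\mathbb F}_q)$ with $pQ=P$. Write $Q=Q_1+Q_2$, with $Q_1$ of $p$-power order and $Q_2$ of order prime to $p$. The point $(\varphi-1)Q$ is killed by $p$, so $\varphi Q_2=Q_2$. Hence $N_\pi Q_2=0$.

Write $\tilde c(X)=\tilde c(1)+h(X)(X-1)$. From $\tilde c(\varphi)Q_1=0$ we get $u\,h(\varphi)(\varphi-1)Q_1=-N_\pi Q_1$. With $e=(Q,1)$ we obtain
$$e_\sigma=u\,\tilde c(\varphi)e=N_\pi e+\bigl(u\,h(\varphi)(\varphi-1)Q_1,\,0\bigr)=(N_\pi Q-N_\pi Q_1,\,N_\pi)=(0,N_\pi).$$

**Step 3.** Applying $v$ gives $\xi_\sigma(y)=N_\pi P_\varepsilon$. The structure map of $\overline{\mathbb F}_q[\varepsilon]$ factors through $A/\pi^2$ and sends $\pi$ to $\pi'(\alpha)\varepsilon$. It therefore sends $N_\pi P=\pi x$ to $\pi'(\alpha)x(\alpha)$. This proves the first assertion. Formula (2.1) follows from (1.1), because the trace is unchanged by $p$-th powers. $\square$

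*Proof of Theorem 1.3.* By (2.1), every character which is trivial on $\mathbb T_\sigma$ is trivial at $W_\pi$. So $W_\pi\in\mathbb T_\sigma$. If $\xi_\sigma\neq0$, then $\xi_\sigma(y)=0$ for only finitely many $y$. $\square$

## 3. Exponential Sums over Frobenius Classes

### 3.1. A General Estimate

**Setup 3.1.** Let $p$ be odd and let $\nu$ be a power of $p$. Let $Y\to U$ be a connected finite étale Galois cover, let $\sigma$ be an element of its Galois group, and let $w\in\mathcal O(Y)$ be non-zero and $\sigma$-invariant. Define $Y_n(\sigma)$ and $\pi_y$ as in Subsection 2.2.

Let $z$ be the coordinate on $\mathbb G_m$. We say that $(Y,w,\nu)$ has a *quadratic presentation of size $b$* if there are $Q_1,\dots,Q_b\in A[z,x_1,\dots,x_b]$, of total degree at most $2$ in $z,x_1,\dots,x_b$, with the following property. Over $U\times\mathbb G_m$, the scheme $Y\times\mathbb G_m$ is isomorphic to an open and closed subscheme of
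$$\{Q_1=\dots=Q_b=0\}\subset U\times\mathbb G_m\times\mathbb A^b,$$
in such a way that $x_1=wz^{2\nu-1}$. The degrees in $t$ are unrestricted.

**Theorem 3.2.** *If $(Y,w,\nu)$ has a quadratic presentation of size $b$, then*
$$\sum_{y\in Y_n(\sigma)}\psi\Bigl(\operatorname{Tr}\frac{w(y)}{\pi_y'(t(y))^{2\nu}}\Bigr)=O\bigl(n^2\,2^{(8b+15)n}\,q^{15n/16}\bigr).$$

The proof occupies Sections 4 and 5. To apply the theorem we need small presentations.

**Lemma 3.3.** *Let $L$ be the splitting field of an $s$-dimensional $\mathbb F_p$-representation $\mathcal V$ of $\operatorname{Gal}(K^{\rm sep}/K)$. Let $\phi\colon\mathcal V\to L$ be linear and equivariant, and let $w=\phi(e)\ne0$ for some $e\in\mathcal V$. Let $Y$ be the normalization of $U$ in $L$. After enlarging $\Delta$, the triple $(Y,w,\nu)$ has a quadratic presentation of size*
$$b\le2s^2\log_2p+2\log_2(2\nu)+1 .$$

*Proof.* By Galois descent, the equivariant linear maps $\mathcal V\to L$ form an $s$-dimensional $K$-vector space which spans $\operatorname{Hom}_{\mathbb F_p}(\mathcal V,L)$ over $L$. Choose a basis $\phi_1=\phi,\dots,\phi_s$ of this space and a basis $e_1=e,\dots,e_s$ of $\mathcal V$. The matrix $Z=(\phi_i(e_j))$ is invertible, its entries generate $L$, and $Z_{11}=w$.

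Each $\phi_i^p$ is again linear and equivariant. Hence $Z^{(p)}=MZ$ for some $M\in\mathrm{GL}_s(K)$, where $Z^{(p)}$ is the matrix of $p$-th powers. Enlarge $\Delta$ so that $M\in\mathrm{GL}_s(A[1/\Delta])$. The equations $Z^{(p)}=MZ$ then define a finite étale $U$-scheme, and $Y$ is one of its connected components.

By repeated squaring, an $a$-th power can be computed with at most $2\log_2a$ multiplications. Introduce one variable for each intermediate product. Each entry of $Z$ then accounts for at most $2\log_2p$ variables and equally many quadratic equations. The power $z^{2\nu-1}$ needs at most $2\log_2(2\nu)$ of each, and $x_1=Z_{11}z^{2\nu-1}$ needs one. Finally, clear denominators with a power of $\Delta$. $\square$

### 3.2. Proof of Theorem 1.4 and Its Corollaries

*Proof of Theorem 1.4.* Write $\theta=\psi_\infty\circ\omega$, and put $\nu=p^{2g}$ and $w=\omega(v(e_\sigma))^\nu$. By hypothesis $w\neq0$. By Lemma 2.2, $w$ is a $\sigma$-invariant element of $L$. Lemma 3.3 with $s\le g+1$ gives a presentation of size
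$$b\le(2g^2+8g+2)\log_2p+3 .$$
Enlarging $\Delta$ affects only finitely many primes. Since $q^{1/16}\ge p^{16(g+2)^2}$ and $2^{39}<3^{25}$, we have
$$2^{8b+15}q^{-1/16}\le2^{39}p^{-48}\le p^{-23}.$$
The estimate now follows from (2.1) and Theorem 3.2.

By the Chebotarëv theorem, the Frobenius classes of the primes of degree $n$ become equidistributed in $\Gamma_n$. Together with the estimate and Theorem 1.3, this shows that the mean of $\theta(W_\pi)$ tends to the proportion of $\sigma\in\Gamma_n$ for which $\theta$ is trivial on $\mathbb T_\sigma$. That proportion is the integral of $\theta$ against the stated measure. Weyl's criterion completes the proof. $\square$

*Proof of Corollary 1.5.* If $r=\dim\mathcal E_0>0$, then $c_1(X)=(X-1)^r$ and so $e_1=0$. By Theorem 1.3, $W_\pi=0$ for almost all primes which split completely in $L$. These form a positive proportion, and Haar measure on $\mathbb T$ has no atoms.

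If $r=0$, then $e_\sigma=\pm e_1$ for all $\sigma$. The limit measure is therefore $\mu_1$. $\square$

*Proof of Corollary 1.6.* By Theorems 1.3 and 1.4 it suffices to show that each $V_\sigma$ is $0$ or $\operatorname{Lie}G$. This is clear in case (a).

In case (b), let $\mathcal E'\subset\mathcal E$ be a non-zero submodule. If $\mathcal E'\cap\mathcal E_0=0$, then $\mathcal E'$ is spanned by an invariant element $(Q,1)$. This gives $Q\in G(K^{\rm perf})$ with $pQ=P$, which is excluded. So $\mathcal E'\supset\mathcal E_0$.

Now $v^{-1}(V_\sigma\otimes\overline K)$ is a submodule containing $e_\sigma$. If $e_\sigma\ne0$, it therefore contains $\mathcal E_0$, and $V_\sigma=\operatorname{Lie}G$. $\square$

*Proof of Corollary 1.7.* The curve $G$ is ordinary, so $\dim\mathcal E_0=1$. Suppose that $v(\mathcal E_0)=0$. Then a generator of $\mathcal E_0$ lifts to a point of order $p$ on $\mathcal G_{\overline K[\varepsilon]}$. Let $G'$ be the quotient by the étale subgroup which it generates. The dual isogeny $G'\to\mathcal G_{\overline K[\varepsilon]}$ has kernel $\mu_p$, which is the kernel of Frobenius. So $j+j'\varepsilon$ is a $p$-th power in $\overline K[\varepsilon]$, and $j'=0$. This contradicts $j\notin K^p$.

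We are therefore in case (b) above, and $V_\sigma=\operatorname{Lie}G$ whenever $e_\sigma\neq0$. If $\sigma$ acts on $\mathcal E_0$ by $a$, then $e_\sigma=(\sigma-a)e$ and $\lambda(e_\sigma)=1-a$. Thus $e_\sigma=0$ only for $\sigma=1$. Finally, $1\in\Gamma_n$ if and only if $d\mid n$. $\square$

**Remark 3.4.** Let $p=2$, $G=\mathbb G_m$ and $P=a\in A$ with $a'\neq0$. Then $\xi_1=a'/a$, so $\mathbb T_1=\mathbb T$. Take $\omega=aa'$. By Proposition 2.4 and (1.1),
$$\psi_\infty(\omega W_\pi)=\psi\bigl(\operatorname{Tr}\bigl((a'(\alpha)/\pi'(\alpha))^2\bigr)\bigr)=\psi_\infty(a'/\pi),$$
and this equals $1$ when $\deg\pi>\deg a$. So Theorem 1.4 fails for every even $q$.

## 4. Vanishing of Cohomology on Configuration Spaces

In this section $k$ is algebraically closed of odd characteristic $p$, and $U\subset\mathbb A^1_k$ is a non-empty open subset. Let $t\colon Y\to U$ be finite étale, let $w\in\mathcal O(Y)$ be non-zero on every component, and let $\nu$ be a power of $p$.

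Let $\mathrm{Conf}_n\subset Y^n$ be the open set on which the $t_i=t(y_i)$ are pairwise distinct. On it put
$$f=\prod_{i=1}^n(t-t_i),\qquad\Phi=\sum_{i=1}^n\frac{w(y_i)}{f'(t_i)^{2\nu}} .$$

**Theorem 4.1.** *Let $m=\lfloor(n-1)/8\rfloor$. Then $H^i(\mathrm{Conf}_n,\mathcal L_\psi(\Phi))=0$ for $i<m$, and $H^i_c(\mathrm{Conf}_n,\mathcal L_\psi(\Phi))=0$ for $i>2n-m$.*

### 4.1. Reduction to a Local Statement

Let $\mathbb P\cong\mathbb P^n$ be the space of effective divisors of degree $n$ on $\mathbb P^1$. Let $j\colon\mathbb P^\circ\to\mathbb P$ be the inclusion of the reduced divisors supported in $U$. Its image is the complement of a hypersurface. The natural map $\rho\colon\mathrm{Conf}_n\to\mathbb P^\circ$ is finite étale. Put
$$\mathcal K=Rj_*\rho_*\mathcal L_\psi(\Phi).$$

**Proposition 4.2.** *Let $D\in\mathbb P(k)$. Suppose that $D$ has at least $m$ multiple points in $U$ and more than $n/2$ simple points in $U$. Then $\mathcal H^i(\mathcal K)_D=0$ for $i<m$.*

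*Proof of Theorem 4.1.* Choose distinct points $\beta_1,\dots,\beta_m\in U$, and let $\Sigma$ be the union of these points with $\mathbb P^1\smallsetminus U$. The divisors $2\beta_1+\dots+2\beta_m+D'$ with $D'\ge0$ form a linear subspace of $\mathbb P$ of dimension $n-2m$. Those for which $D'$ has fewer than $n-3m$ distinct points outside $\Sigma$ form a constructible set of dimension less than $n-3m$. Hence this linear subspace contains a linear subspace $Z$ of dimension $m$ which avoids that set.

Let $D\in Z$. Suppose that $D'$ has $s$ simple and $s'$ multiple points outside $\Sigma$. Then $s+s'\ge n-3m$ and $s+2s'\le n-2m$, so $s\ge n-4m>n/2$. Thus Proposition 4.2 applies at every point of $Z$, and $H^i(Z,\mathcal K)=0$ for $i<m$.

The complex $\mathcal K[n]$ is perverse. By Artin's theorem [BBD, §4.1], $H^i_c(V,\mathcal K)=0$ for $i<n$ and every affine open $V\subset\mathbb P$. The complement of $Z$ is a union of $n-m$ affine open sets. By Mayer–Vietoris, $H^i_c(\mathbb P\smallsetminus Z,\mathcal K)=0$ for $i\le m$.

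It follows that $H^i(\mathrm{Conf}_n,\mathcal L_\psi(\Phi))=H^i(\mathbb P,\mathcal K)$ vanishes for $i<m$. The second assertion follows by Poincaré duality, applied with $-w$ in place of $w$. $\square$

### 4.2. Proof of Proposition 4.2

We use two Künneth formulas. Over a field, derived direct images commute with external tensor products [SGA4½, Th. finitude]. Over a henselian trait, nearby cycles $R\Psi$ commute with external tensor products, by a theorem of Gabber [Il, Théorème 4.7].

**Step 1. A change of coordinate.** Choose $\gamma\in k$ outside the support of $D$. We may remove $\gamma$ from $U$ without changing the stalk. Put $x=1/(t-\gamma)$. Then $U$ is an open subset of the $x$-line which does not contain $0$. Divisors near $D$ correspond to monic polynomials $F(x)=\prod(x-x_i)$. From $t_i-t_l=(x_l-x_i)/(x_ix_l)$ we get
$$\Phi=F(0)^{2\nu}\sum_{i=1}^n\frac{w^*(y_i)}{F'(x_i)^{2\nu}},\qquad w^*=w\,x^{2\nu(n-2)}.$$
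The factor $F(0)$ vanishes at $D$ exactly when $D$ contains the point $t=\infty$.

**Step 2. Separating the clusters.** Write
$$D=D_0+e_1\beta_1+\dots+e_m\beta_m+D_*$$
with disjoint supports. Here $\beta_a\in U$, $e_a\ge2$, and $D_*$ is the sum of the simple points in $U$. Let $\mathbb P'$ be the space of tuples $(F_0,\dots,F_m,F_*)$ of monic polynomials of the corresponding degrees such that:

- $xF_0,F_1,\dots,F_m,F_*$ are pairwise coprime;
- $F_1,\dots,F_m,F_*$ have all their roots in $U$;
- $F_*$ is squarefree.

Taking the product $F$ gives an étale map $\mathbb P'\to\mathbb P$, and the decomposition of $D$ gives a point above $D$.

For $1\le a\le m$, let $T_a$ be the space of pairs $(F_a,r_a)$, where $F_a$ has its roots in $U$ and $r_a$ is a unit modulo $F_a$. Let $T_0$ be the space of pairs $(F_0,r_0)$ with $r_0$ a unit modulo $xF_0$. On $T_0$ we have the function $c=F_0(0)r_0(0)$. Setting $r_a=F/F_a$ for all $a$ defines a map
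$$h\colon\mathbb P'\to T:=T_0\times\dots\times T_m\qquad\text{with}\qquad h^*c=F(0).$$

The map $h$ is smooth. Indeed, by hypothesis $\deg F_*\ge\deg(xF_0\cdots F_m)$. So for fixed $F_0,\dots,F_m$, the map $F_*\mapsto(r_0,\dots,r_m)$ is the restriction to an open set of an affine-linear surjection, by the Chinese remainder theorem.

Let $T_a^\circ\subset T_a$ be the locus where $F_a$ is squarefree with roots in $U$. Put $T^\circ=\prod T_a^\circ$, and again write $j$ for these open immersions. Then $h^{-1}(T^\circ)$ is the preimage of $\mathbb P^\circ$, and $c$ is invertible on $T_0^\circ$.

Let $\widetilde T_a$ parametrize a point of $T_a$ together with an ordered tuple of points $y_i\in Y$ lying over the roots $x_i$ of $F_a$. It is finite étale over $T_a^\circ$. For $a\ge1$ it is smooth over $k$ and finite over all of $T_a$. Above $T_a^\circ$ put
$$\Phi_a=\sum_i\frac{w^*(y_i)}{\bigl(F_a'(x_i)\,r_a(x_i)\bigr)^{2\nu}} .$$
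Let $\mathcal M_a$ be the direct image of $\mathcal L_\psi(c^{2\nu}\Phi_a)$. It is a lisse sheaf on $T_0^\circ$ if $a=0$, and on $\mathbb G_m\times T_a^\circ$ if $a\geq1$, where $c$ is the coordinate on $\mathbb G_m$. Let $\mathcal N$ be the tensor product of the pullbacks of $\mathcal M_0,\dots,\mathcal M_m$ to $T^\circ$.

Now sort the terms of $\Phi$ according to the factor of $F$ which vanishes at $x_i$. This shows that the pullback of $\rho_*\mathcal L_\psi(\Phi)$ is a direct sum of copies of $h^*\mathcal N\otimes\mathcal M_*$. The sheaf $\mathcal M_*$ comes from the roots of $F_*$ and is lisse on all of $\mathbb P'$.

Let $z=(z_0,\dots,z_m)\in T$ be the image of our point. By the projection formula and smooth base change, it suffices to show that $(Rj_*\mathcal N)_z$ lies in degrees $\ge m$.

**Step 3. Ramification in one cluster.** Fix $a\ge1$.

*Claim. Let $\Omega\supset k$ be a field and let $c\in\Omega^\times$. Then $\mathcal L_\psi(c^{2\nu}\Phi_a)$ is ramified at every generic point of the divisor $\{x_1=x_2\}$ in $\widetilde T_{a,\Omega}$.*

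We may assume that $\Omega$ is algebraically closed. Since $p$ is odd, $r_a\mapsto u=r_a^{-2}$ is an étale map to the vector bundle over $Y^{e_a}$ of all residue classes $u$ modulo $F_a$. Our function is the pullback of
$$\Psi=c^{2\nu}\sum_iw^*(y_i)\,u(x_i)^\nu\big/F_a'(x_i)^{2\nu}.$$
Suppose that $\mathcal L_\psi(\Psi)$ is unramified along a component $\Theta$ of $\{x_1=x_2\}$ in this bundle. The translation $u\mapsto u+F_a(x)/(x-x_2)$ preserves $\Theta$. As $\nu$ is a power of $p$, it changes $\Psi$ by
$$\Psi_1=c^{2\nu}w^*(y_2)\big/F_a'(x_2)^\nu .$$
So $\mathcal L_\psi(\Psi_1)$ extends to a lisse sheaf near a general point of $\Theta$.

Restrict to the curve through such a point along which only $y_1$ varies. There $x_2-x_1$ is a uniformizer, and $\Psi_1=\kappa/(x_2-x_1)^\nu$ for a constant $\kappa\ne0$. The restricted sheaf is $\mathcal L_\psi(\kappa^{1/\nu}/(x_2-x_1))$, which has Swan conductor $1$. This contradiction proves the claim.

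**Step 4. The case $c(z)\ne0$.** Near $z$, replace $r_a$ by $r_a/c$ for $a\ge1$. Then $\mathcal N$ becomes the external product of $\mathcal M_0$ and the sheaves $\mathcal M_a|_{c=1}$. By the first Künneth formula, $(Rj_*\mathcal N)_z$ is a tensor product of $m+1$ complexes in non-negative degrees. It suffices to show that the factors with $a\ge1$ have no $H^0$.

This $H^0$ is a direct sum over the points $\tilde z\in\widetilde T_a$ above $z_a$. The summand is $H^0(M^\circ,\mathcal L_\psi(\Phi_a))$, where $M$ is the strict henselization at $\tilde z$ and $M^\circ$ is the preimage of $T_a^\circ$. The scheme $M$ is integral. It meets $\{x_1=x_2\}$, because all the $x_i$ coincide at $\tilde z$. A non-zero section would trivialize the rank one sheaf on $M^\circ$, contrary to Step 3.

**Step 5. The case $c(z)=0$.** Let $S$ be the strict henselization of the $c$-line at $0$. Let $\eta$ be its generic point and $I$ its inertia group. After base change to $S$, the scheme $T$ is the fiber product over $S$ of $T_{0,S}$ and the $S\times T_a$. The open set $T^\circ$ lies in the generic fiber. The two Künneth formulas therefore give
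$$(Rj_*\mathcal N)_z=R\Gamma\Bigl(I,\ \bigotimes_{a=0}^mR\Psi(Rj_{\eta*}\mathcal M_a)_{z_a}\Bigr).$$
Again it suffices to show that the factors with $a\ge1$ have no $H^0$.

This $H^0$ is a direct sum of groups $H^0(M^\circ,\mathcal L_\psi(c^{2\nu}\Phi_a))$. Now $M$ is the geometric generic fiber of the strict henselization of $S\times\widetilde T_a$ at a point $\tilde z$ above $z_a$.

The scheme $M$ is pro-étale over $\widetilde T_{a,\bar\eta}$ and hence normal. It is connected, because smooth morphisms are locally acyclic. So it is integral. It meets $\{x_1=x_2\}$, because this divisor is smooth over $S$ and passes through $\tilde z$. A non-zero section would again contradict Step 3, this time with $\Omega=k(\bar\eta)$. $\square$

## 5. Betti Numbers and the Proof of Theorem 3.2

### 5.1. A Bound for Betti Numbers

We use the following three results over $\overline{\mathbb F}_q$.

1. *Katz's bound* [Ka2, Theorem 12]. If $X\subset\mathbb A^a$ is defined by $r\geq 1$ equations of degree at most $2$ and $\Phi$ is a linear function, then $\sum_i\dim H^i_c(X,\mathcal L_\psi(\Phi))\le3\cdot4^{a+r}$.
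2. *Deligne's affine weak Lefschetz theorem* [Ka1, Corollary 3.4.1]. If $X\subset\mathbb A^a$ is closed and smooth of pure dimension $n$, and $\mathcal F$ is lisse, then $H^i(X,\mathcal F)\to H^i(X\cap H,\mathcal F)$ is injective for $i<n$ and a general hyperplane $H$.
3. *The Deligne–Lusztig formula* [DL, Theorem 3.2]. If $s$ and $u$ are commuting automorphisms of $X$, of order prime to $p$ and of $p$-power order respectively, then the alternating trace of $su$ on $H^*_c(X)$ equals that of $u$ on $H^*_c(X^s)$.

We need Katz's bound with an additional quadratic twist, for which we have no equations of small degree.

**Lemma 5.1.** *Let $p$ be odd. Let $X$ be smooth of pure dimension $n$, and open and closed in a subscheme of $\mathbb A^a$ defined by $r\ge1$ equations of degree at most $2$. Let $\Phi$ be linear, and let $\mathcal S$ be a lisse sheaf of rank one on $X$ with $\mathcal S^{\otimes2}$ trivial. Then*
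$$\sum_i\dim H^i_c(X,\mathcal L_\psi(\Phi)\otimes\mathcal S)\le2^{n+1}\cdot3\cdot4^{a+r}.$$

*Proof.* Both $\mathcal L_\psi(\Phi)$ and $\mathcal L_\psi(\Phi)\otimes\mathcal S$ come from characters of the group of a single $\mathbb F_p\times\{\pm1\}$-torsor over $X$. By (3), the elements $(u,-1)$ have alternating trace zero on the cohomology of this torsor. The two characters agree on the remaining elements, so the two sheaves have the same Euler characteristic $\chi_c$. By (1), its absolute value is at most $C:=3\cdot4^{a+r}$. The same argument applies to every linear section of $X$.

Let $\mathcal F$ be the dual of $\mathcal L_\psi(\Phi)\otimes\mathcal S$, and put $B(X)=\sum_i\dim H^i(X,\mathcal F)$. By Poincaré duality this is the quantity to be bounded. As $X$ is affine, $H^i(X,\mathcal F)=0$ for $i>n$. Hence by (2),
$$B(X)\le C+2\sum_{i<n}\dim H^i(X,\mathcal F)\le C+2B(X\cap H).$$
A general section $X\cap H$ is smooth of dimension $n-1$. Induction gives $B(X)\le(2^{n+1}-1)C$. $\square$

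We return to Setup 3.1 and form $\mathrm{Conf}_n$ and $\Phi$ over $\mathbb F_q$. For $1\le i\le n$ put
$$X_i=\mathrm{Conf}_n/(S_i\times S_{n-i}).$$
This is a smooth affine variety of pure dimension $n$. It parametrizes triples $(f_1,f_2,y)$. Here $f_1$ and $f_2$ are monic of degrees $i$ and $n-i$, their product $f$ is squarefree and prime to $\Delta$, and $y$ is a section of $Y\to U$ over the zero scheme of $f$. The function $\Phi$ descends to $X_i$. Let $\mathcal S_i$ be the sheaf given by the sign character of $S_i$.

**Proposition 5.2.** *If $(Y,w,\nu)$ has a quadratic presentation of size $b$, then, uniformly in $i$,*
$$\sum_l\dim H^l_c(X_i,\mathcal L_\psi(\Phi)\otimes\mathcal S_i)=O\bigl(2^{(8b+15)n}\bigr).$$

*Proof.* Take as unknowns the coefficients of the following polynomials in $t$:

- monic $f_1,f_2,f$ of degrees $i$, $n-i$ and $n$;
- $z_0,x_1,\dots,x_b$ of degree less than $n$;
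- $h_0,\dots,h_b$ of degree less than $n+C$, where $C$ is a sufficiently large constant depending on $\Delta$ and the $Q_l$.

Impose the identities
$$f=f_1f_2,\qquad\Delta z_0f'-1=fh_0,\qquad Q_l(\Delta z_0,x_1,\dots,x_b)=fh_l\quad(1\le l\le b).$$
There are $(2b+4)n+O(1)$ unknowns and $(2b+3)n+O(1)$ equations, each of degree at most $2$.

The second identity says that $f$ is squarefree and prime to $\Delta$, and that $z=\Delta z_0$ is the inverse of $f'$ modulo $f$. The $h_l$ are determined by the other unknowns. A solution therefore consists of $(f_1,f_2)$ together with a point of $\{Q_1=\dots=Q_b=0\}$ modulo $f$ lying over $(t,1/f')$. Weil restriction along a finite étale map preserves open and closed immersions. So $X_i$ is open and closed in the scheme of solutions.

On $X_i$ we have
$$\Phi=\sum_{f(\alpha)=0}x_1(\alpha)/f'(\alpha).$$
By Lagrange interpolation this is the coefficient of $t^{n-1}$ in $x_1$, which is linear. Lemma 5.1 gives the bound $O(2^n4^{(4b+7)n})$. $\square$

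### 5.2. Proof of Theorem 3.2

Let $C=\langle\sigma\rangle$ and $Y_C=Y/C$. The function $w$ descends to $Y_C$. Let $\chi$ be a character of $C$. For $f$ monic, squarefree and prime to $\Delta$, put
$$T_\chi(f)=\sum_{y\in Y_C(A/f)}\ \prod_{\pi\mid f}\chi(\mathrm{Frob}_{y\bmod\pi})\cdot\psi\bigl(\operatorname{Tr}(w(y)f'^{-2\nu})\bigr).$$
Here $y$ runs through the sections over $U$, and the trace is taken from $A/f$.

A section over a prime of degree $n$ with Frobenius $\sigma$ corresponds to $n\cdot\#C$ points of $Y_n(\sigma)$. By orthogonality, the sum in Theorem 3.2 equals
$$\sum_\chi\chi(\sigma)^{-1}\cdot n\sum_{\deg\pi=n}T_\chi(\pi).$$
For squarefree $f$ of degree $n$, the expression $-\sum_{f_1\mid f}\mu(f_1)\deg f_1$ equals $n$ if $f$ is prime and $0$ otherwise. Hence
$$n\sum_{\deg\pi=n}T_\chi(\pi)=-\sum_{i=1}^ni\sum_{f_1,f_2}\mu(f_1)\,T_\chi(f_1f_2).\tag{5.1}$$
The inner sum runs over monic polynomials of degrees $i$ and $n-i$ whose product is squarefree and prime to $\Delta$.

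The group $\mathcal W_i=C^n\rtimes(S_i\times S_{n-i})$ acts freely on $\mathrm{Conf}_n$ and preserves $\Phi$. Consider its character
$$(c_1,\dots,c_n;s_1,s_2)\longmapsto\chi(c_1\cdots c_n)\operatorname{sgn}(s_1).$$
Let $\mathcal F_i$ be the tensor product, on $\mathrm{Conf}_n/\mathcal W_i$, of $\mathcal L_\psi(\Phi)$ with the rank one sheaf whose Frobenius traces are given by this character.

Now $(-1)^i\mu(f_1)$ is the sign of Frobenius acting on the roots of $f_1$. So the inner sum in (5.1) is $(-1)^i$ times the sum of the Frobenius traces of $\mathcal F_i$ over all $\mathbb F_q$-points.

The maps $\mathrm{Conf}_n\to X_i\to\mathrm{Conf}_n/\mathcal W_i$ are finite étale. Therefore $H^l_c(\mathrm{Conf}_n/\mathcal W_i,\mathcal F_i)$ is a direct summand of both
$$H^l_c(X_i,\mathcal L_\psi(\Phi)\otimes\mathcal S_i)\qquad\text{and}\qquad H^l_c(\mathrm{Conf}_n,\mathcal L_\psi(\Phi)).$$
By Proposition 5.2 its total dimension is $O(2^{(8b+15)n})$.

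Since $Y$ is connected and $w\neq0$, the function $w$ is non-zero on every geometric component of $Y$. By Theorem 4.1 the cohomology of $\mathcal F_i$ therefore vanishes for $l>2n-\lfloor(n-1)/8\rfloor$.

The sheaf $\mathcal F_i$ is pure of weight $0$. By Deligne's theorem [De], the Frobenius eigenvalues on $H^l_c$ have absolute value at most $q^{l/2}$. The trace formula now shows that each inner sum in (5.1) is $O(2^{(8b+15)n}q^{15n/16})$. Summing over $i$ and $\chi$ proves Theorem 3.2, and with it Theorem 1.4. $\square$
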